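# Wall Crossing for Hurwitz Numbers with Arbitrary Ramification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cavalieri, Johnson and Markwig proved a wall crossing formula for double Hurwitz numbers of every genus ([CJM11]). In that formula the ramification varies over two points of $\mathbb P^1$. We prove a wall crossing formula in every genus for any number of varying ramification profiles. For two profiles it specializes to the formula of [CJM11]. For three or more we also determine exactly which hyperplanes are walls, and how far from a wall the quasi-polynomials of the two sides continue to agree.

The main tool is a family of iterated residues, built from the Frobenius character formula, which turn out to be different Laurent expansions of one rational function.

## 1. Introduction

### 1.1. Statement of Results

Hurwitz numbers count covers of $\mathbb P^1$ with prescribed ramification. When the ramification varies over two points and is simple elsewhere, they are piecewise polynomial, and [CJM11, Theorem 1.5] computes the jump across each wall. We remove the restriction to two points.

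Fix $g,r\ge0$ and $n\ge3$, a partition of $[n]$ into $k\ge2$ nonempty *blocks* $B_1,\dots,B_k$, and distinct points $z_1,\dots,z_k\in\mathbb P^1$. Define $b(a)$ by $a\in B_{b(a)}$. For $\mathbf x\in\mathbb Z^n$ and $A\subset[n]$, write $\mathbf x_A$ for the subtuple and $x_A$ for its sum.

Let $H^r_g(\mathbf x)$ count, with weight $1/|\mathrm{Aut}|$, the connected genus $g$ covers with $n$ distinct marked points, the $a$-th lying over $z_{b(a)}$ with ramification index $x_a$. We require simple ramification over $r$ further fixed points, and no other ramification. The degree $d$ is given by
$$2d=\sum_a(x_a-1)+r+2-2g.\tag{1}$$
The count is zero if some $x_a\le0$ or $d\notin\mathbb Z$. The number $H_g^{r\bullet}(\mathbf x)$ also allows disconnected covers of Euler characteristic $2-2g$, provided that every component contains a marked point or a ramification point. We omit $r$ when it is zero. Up to the choice of markings, every connected Hurwitz number of $\mathbb P^1$ is a value of some $H_g$.

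If $k\ge3$, put $L=\mathbb Z^n$, and call any pair $(I,J)\ne(\emptyset,\emptyset)$ of disjoint subsets of $[n]$ a *resonance*. If $k=2$, put $L=\{\mathbf x\in\mathbb Z^n:x_{B_1}=x_{B_2}\}$, and require also that $I\subset B_1$, $J\subset B_2$ and $I\cup J\neq[n]$. For a resonance we write
$$\delta=x_I-x_J,\qquad W_{I,J}=\{\delta=0\}\subset L_{\mathbb R},\qquad K=[n]\setminus(I\cup J).$$
The hyperplanes $W_{I,J}$ cut $L_{\mathbb R}$ into open *chambers*. The *classical case* is $k=2$, $r=2g-2+n$. There $d=x_{B_1}=x_{B_2}$, and we have the double Hurwitz numbers and chambers of [CJM11].

Put $\rho=0$ if $r=0$ or in the classical case, and $\rho=2r$ otherwise. A point of $L$ is *deep* if all $|x_a|\ge2$ and $|x_I-x_J|>\rho$ for every resonance. We start from a preliminary fact.

**Proposition 1.1.** *On the deep points of a chamber $\mathfrak c$, the function $H_g^{r\bullet}$ agrees with a quasi-polynomial $P^\bullet_{\mathfrak c}$, which is polynomial on each coset of $2L$. If $r=0$ and $k\ge3$, then $H_g$ agrees on all lattice points of $\mathfrak c$ with such a quasi-polynomial $P_{\mathfrak c}$, of degree at most $6g-6+2n$.*

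The parity theorem of [CJM11] has the following counterpart.

**Theorem 1.2.** *If $r=0$ and $k\ge3$, then $P_{\mathfrak c}(-\mathbf x)=P_{\mathfrak c}(\mathbf x)$.*

**Definition 1.3.** For chambers $\mathfrak c_1,\mathfrak c_2$ with a common facet in $W_{I,J}$ and $\delta>0$ on $\mathfrak c_2$, put
$$WC^\bullet_{I,J}=P^\bullet_{\mathfrak c_2}-P^\bullet_{\mathfrak c_1},\qquad WC_{I,J}=P_{\mathfrak c_2}-P_{\mathfrak c_1}.$$

The hyperplane $W_{I,J}$ meets the open positive orthant only if $I$ and $J$ are both nonempty. Let $\Theta$ be the graph on $I\cup J$ joining $i\in I$ to $j\in J$ whenever $b(i)\ne b(j)$.

**Theorem 1.4.** *Let $r=0$, $k\ge3$ and $I,J\neq\emptyset$. Put $\delta_0=|I|+|J|$ if $K\ne\emptyset$, and $\delta_0=2g-2+n$ if $K=\emptyset$.*

1. *$WC_{I,J}$ vanishes at every lattice point with $|\delta|<\delta_0$.*
2. *$WC_{I,J}$ is nonzero for some pair of adjacent chambers if and only if $\Theta$ is connected and $K$ is either empty or meets at least three blocks. In that case, for some pair, it does not vanish identically on $\delta=\delta_0$.*

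Our main result is a formula for the jump, and needs some notation. For a partition $\lambda$, let $s_j(\lambda)$ be the sum of the $j$-th powers of the contents $c(\square)$ of its boxes. The polynomial ring $\Lambda=\mathbb Q[s_0,s_1,\dots]$ has a basis of normalized characters
$$f_\mu(\lambda)=\frac{|\lambda|!}{(|\lambda|-|\mu|)!\,\prod_i\mu_i}\cdot\frac{\chi^\lambda(\mu,1,\dots,1)}{\dim\lambda},$$
understood as zero for $|\lambda|<|\mu|$. We evaluate elements of $\Lambda$ on formal sums and differences of partitions by extending each $s_j$ additively. For $m\ge0$ put
$$\Phi_1(u;\lambda)=u\prod_{\square\in\lambda}\Big(1-\frac1{(u-c(\square))^2}\Big),\qquad \Phi_{\pm m}(u;\lambda)=\prod_{j=1}^m\Phi_1\Big(u+j-\frac{m+1}2;\lambda\Big)^{\pm1}.$$
The expansions at $u=\infty$ have coefficients in $\Lambda$. Put also
$$R(u;m,m')=\frac{4u^2-(m+m')^2}{4u^2-(m-m')^2},\qquad R_{ac}=R(u_a-u_c;x_a,x_c).$$

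Given $J$, set $\xi_a=-x_a$ for $a\in J$ and $\xi_a=x_a$ otherwise. Writing $[\,\cdot\,]$ for the truth value of a statement, set
$$\epsilon_{ac}=[\text{exactly one of }a,c\text{ lies in }J]-[b(a)=b(c)].$$
Take variable partitions $\lambda^0,\dots,\lambda^k$, and let
$$\lambda_i=\lambda^{b(i)}\quad(i\in I),\qquad \lambda_j=\lambda^0+\sum_{b\neq b(j)}(\lambda^b-\lambda^0)\quad(j\in J).$$
The *kernel* of the wall is the following element of $\Lambda^{\otimes(k+1)}$:
$$\Omega=\frac{(-1)^{|I|}}{\prod_{a\in I\cup J}x_a^2}\operatorname{Res}\ \Big(s_1(\lambda^0)+\sum_{j\in J}x_ju_j\Big)^r\prod_{a\in I\cup J}\Phi_{\xi_a}(u_a;\lambda_a)\prod_{\{a,c\}\subset I\cup J}R_{ac}^{\epsilon_{ac}}.\tag{2}$$
Here we fix any total order $\prec$ with $J\prec I$. The symbol $\operatorname{Res}$ means that we expand at $u_a=\infty$ and take the coefficient of $u_a^{-1}$, one variable at a time, starting with the last. Define numbers $\omega(\boldsymbol\nu)$, for tuples of partitions $\boldsymbol\nu=(\nu^0,\dots,\nu^k)$, by
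$$\Omega=\sum_{\boldsymbol\nu}\omega(\boldsymbol\nu)\prod_{b=0}^kf_{\nu^b}(\lambda^b).$$

Finally, let $H^\bullet_{[e]}(\boldsymbol\nu\cup\mathbf x_K)$ be the disconnected count of degree $e$ covers with marked indices $\nu^b\cup\mathbf x_{K\cap B_b}$ over $z_b$ and $\nu^0$ over a new point $z_0$, and no other ramification. The empty cover is allowed. Let $H^\circ_{[e]}$ count only the covers in which every component contains a point marked by $\boldsymbol\nu$.

**Theorem 1.5.** *For every deep $\mathbf x\in\mathfrak c_2$ such that $\mathbf x_K$ has positive entries,*
$$WC^\bullet_{I,J}(\mathbf x)=\sum_{\boldsymbol\nu}\omega(\boldsymbol\nu)\,H^\bullet_{[d-x_J]}(\boldsymbol\nu\cup\mathbf x_K).\tag{3}$$
*If $r=0$ and $k\ge3$, then also*
$$WC_{I,J}(\mathbf x)=\sum_{\boldsymbol\nu}\omega(\boldsymbol\nu)\,H^\circ_{[d-x_J]}(\boldsymbol\nu\cup\mathbf x_K).\tag{4}$$

Only tuples with $\sum_b(|\nu^b|+\ell(\nu^b))\le\delta+|I|+|J|+3r$ occur. The coefficients $\omega$ depend neither on $g$ nor on $\mathbf x_K$. In the classical case (3) becomes the triple product formula of [CJM11] (Section 5.3). For $k\ge3$ the coefficients are explicit, but we do not know a general interpretation of them as counts of covers.

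### 1.2. Overview of Methods

Ribbon graphs show that the generating series of $H_g^r$ is a rational function. The jump across a wall is a coefficient of the same function, expanded in a different region. The problem is to compute that expansion.

We write Hurwitz numbers as iterated residues with one variable for each marked point, and modify the residues by two moves. The first exchanges the removal of border strips for their addition, and changes nothing. The second exchanges two contours. It preserves the rational function but changes the region of expansion. Together the two moves reach the region we need, and there the residue factors as in (3).

### 1.3. Earlier work on wall crossing

Piecewise polynomiality of double Hurwitz numbers is due to Goulden, Jackson and Vakil [GJV05]. Wall crossing was treated in genus zero in [SSV08], and in all genera in [CJM11] and [Joh15]. There are versions for completed cycles [SSZ12], for monotone and weighted numbers [HKL18, HOW25], for leaky numbers [AKL25, HK26], for spin numbers [CH26], and for genus zero Hurwitz cycles [BCM13]. In each of these, two profiles vary. For more profiles there are results on special families, notably the formula of Liu and Osserman for four single cycles in genus zero [LO08]; see also [DL10, Che23]. We know of no earlier wall crossing formula in the generality of Theorem 1.5.

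Several ingredients are borrowed. Proposition 1.1 adapts the ribbon graph argument of [GJV05]. Lemma 2.3 is a form of Paradan's wall crossing formula for partition functions (see [BV09]). For positive indices, Lemma 3.1 underlies the generalized Frobenius formula of Rattan and Śniady [RS08]. The exchange of contours is modelled on locality for vertex operators.

### 1.4. Organization

Section 2 proves Proposition 1.1 and identifies the jump with a Laurent coefficient. Section 3 collects the character theory. Section 4 computes the Laurent expansions and proves Theorem 1.2. Section 5 proves Theorem 1.5, and Section 6 deduces Theorem 1.4.

## 2. Ribbon Graphs and Hyperplane Arrangements

### 2.1. Hurwitz numbers and ribbon graphs

A *root* is a vector $\mathbf e_a+\mathbf e_c$ with $b(a)\ne b(c)$. We view a set of roots as a graph on $[n]$. The linear forms vanishing on it are spanned by the forms $x_I-x_J$, where $I,J$ are the two sides of a bipartite component. Hence the roots span $L_{\mathbb R}$, and every hyperplane of $L_{\mathbb R}$ spanned by roots is some $W_{I,J}$.

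A *fraction* is a function $t^\gamma/\prod_{\alpha\in A}(1-t^\alpha)$ of $t_1,\dots,t_n$, where $\gamma\in\mathbb Z^n$ and $A$ is a finite list of roots. It has *offset at most* $\rho$ if
$$\gamma=\sum_{\alpha\in A}\theta_\alpha\alpha+\mathbf w,\qquad 0\le\theta_\alpha\le1,\qquad\sum_a|w_a|\le\rho.$$
Let $F=\sum_{\mathbf x\in\mathbb Z^n}H_g^r(\mathbf x)t^{\mathbf x}$, and define $F^\bullet$ likewise. In the next lemma blocks may be empty, and we require only $n+r\ge1$.

**Lemma 2.1.** *$F$ is a finite nonnegative combination of fractions of offset at most $2r$, each with at most $6g-6+3(n+r)$ roots. The only exceptions occur for $g=r=0$ and $n\le2$, where $F$ can be $t_a$ or $-\log(1-t_at_c)$.*

*Proof.* Put the branch points on the equator, with $z_1$ next to $z_2$, and color the hemispheres white and black. The preimage of the equator is a connected ribbon graph. As vertices we take only the marked points and the simple ramification points, of valence $2x_a$ and $4$. Each face maps homeomorphically to a hemisphere. So its corners lie over distinct branch points, in the cyclic order of the equator or its reverse, according to the color. Conversely, each such bicolored ribbon graph comes from a unique cover, with the same automorphisms.

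A face with one corner is bounded by a loop covering the whole equator, and so is the face across that loop. The cover then has degree one and one marked point, which gives $t_a$. In all other cases, every edge between marked points defines a root. Call a *stack* a maximal family of such edges in which consecutive edges bound a bigon. If a stack closes up, the cover is $z\mapsto z^m$ with two marked points, which gives the logarithm.

Otherwise we may insert or delete two consecutive edges in a stack, as long as one edge remains. This changes $\mathbf x$ by the root $\alpha$ of the stack. Call a graph *reduced* if every stack has one or two edges. Then
$$F=\sum_{\Gamma\text{ reduced}}\frac1{|\mathrm{Aut}\,\Gamma|}\,\frac{t^{\mathbf x(\Gamma)}}{\prod_{\text{stacks}}(1-t^\alpha)}.$$
If all faces of $\Gamma$ are bigons, the cover is $z\mapsto z^2$ and there are no stacks. If not, collapsing the bigons leaves faces with at least three sides, hence at most $6g-6+3(n+r)$ edges. Each comes from at most four edges of $\Gamma$, so the sum is finite.

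An edge contributes $\frac12\mathbf e_a$ to $\mathbf x(\Gamma)$ for each marked end $a$. So a stack contributes $\frac12\alpha$ or $\alpha$. The remaining edges number at most $4r$, and they contribute $\mathbf w$. ∎

The series $F^\bullet$ is a finite sum of products of such series in disjoint sets of variables. Call a product *exceptional* if it contains one of the exceptions of Lemma 2.1. The other products are combinations of fractions of offset at most $2r$.

In the classical case, those with $\gamma\in L$ have offset zero. Indeed, all points of the reduced cover over $z_1$ and $z_2$ are then marked. The lifts of the arc from $z_1$ to $z_2$ lie in distinct stacks, and $\gamma$ is the sum of their roots. Fractions with $\gamma\notin L$ contribute nothing on $L$, so all relevant offsets are at most $\rho$.

### 2.2. Quasi-polynomials

We use the following result of Szenes and Vergne ([SV03], Theorem 0.2 and the residue formula from which it follows).

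**Theorem 2.2.** *Let $A$ be a finite list of vectors in a lattice $L$, spanning $L_{\mathbb R}$ and lying in an open half-space. Let $\mathfrak c$ be a convex open cone, contained in the cone generated by $A$ and meeting no hyperplane spanned by vectors of $A$. On $\mathfrak c-\sum_{\alpha\in A}[0,1]\alpha$, the coefficients of $\prod_\alpha(1-t^\alpha)^{-1}$ agree with a quasi-polynomial of degree at most $|A|-\operatorname{rank}L$. It is polynomial on the cosets of any lattice contained in the integer span of every basis taken from $A$.*

If $\mathfrak c$ is disjoint from the cone generated by $A$, the coefficients vanish on the same set, whether or not $A$ spans.

*Proof of Proposition 1.1.* Exceptional products are supported on hyperplanes $x_a=1$, or $x_a=x_c$ with $b(a)\neq b(c)$. These contain no deep points. For a fraction of offset at most $\rho$ and a deep $\mathbf x\in\mathfrak c$ we have $\mathbf x-\mathbf w\in\mathfrak c$, so Theorem 2.2 applies at $\mathbf x-\gamma$.

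For $k=2$ a basis of roots is a tree, and generates $L$. For $k\ge3$ each component of a basis contains an odd cycle, so its integer span contains $2\mathbb Z^n$. For $H_g$ there are no exceptional terms, $\mathbf w=0$, and $|A|\le6g-6+3n$. ∎

### 2.3. Wall crossing as a change of expansion

Fix $\mathfrak c_1,\mathfrak c_2$ as in Definition 1.3, with common open facet $\mathfrak f$. A statement holds *along $\mathfrak f$* if, for all $\mathbf y\in L$ and $\mathbf v\in\mathfrak f\cap L$, it holds at $\mathbf x=\mathbf y+N\mathbf v$ for all large $N$. We call $\delta(\mathbf y)$ the *height*. A quasi-polynomial that vanishes along $\mathfrak f$ at some height vanishes at all lattice points of that height.

To *flip* $\alpha$ is to expand $(1-t^\alpha)^{-1}$ as $-\sum_{j\ge1}t^{-j\alpha}$. For a combination $G$ of fractions, let $G^+(\mathbf x)$ be the coefficient of $t^{\mathbf x}$ when the roots with $\delta(\alpha)<0$ are flipped. Define $G^-$ by flipping those with $\delta(\alpha)>0$, and $G^{\rm op}$ by flipping all roots. Each is an expansion in the ring of series supported in translates of a pointed cone, so it depends only on the rational function $G$.

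**Lemma 2.3.** *Let $P_{\mathfrak c}$ denote the chamber quasi-polynomials of $G$. Along $\mathfrak f$,*
$$P_{\mathfrak c_2}-P_{\mathfrak c_1}=G^+-G^-.$$
*Far out on any ray with direction in $-\mathfrak c$, we have $G^{\rm op}=(-1)^{\operatorname{rank}L}P_{\mathfrak c}$.*

*Proof.* Suppose the distinct directions in a denominator are linearly dependent. After passing to positive multiples, which multiplies the numerator by a polynomial, we have a relation $\beta_0=\sum_{i\ge1}\pm\beta_i$. Then
$$1=\sum_{i\ge1}M_i\,\frac{1-t^{\beta_i}}{1-t^{\beta_0}}$$
for signed monomials $M_i$. Multiplying by a high power of this identity removes a direction from each term.

By induction we may assume $G=t^\gamma\prod_\beta(1-t^\beta)^{-p_\beta}$, where the $\beta$ are independent positive multiples of roots. The coefficient at $\gamma+\sum y_\beta\beta$, for integers $y_\beta$, is
$$\prod_\beta\binom{y_\beta+p_\beta-1}{p_\beta-1}[y_\beta\ge0].$$
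Flipping $\beta$ replaces $[y_\beta\ge0]$ by $-[y_\beta<0]$. This gives the second assertion.

For the first, note that $W_{I,J}$ is the only proper subspace spanned by roots that can meet $\mathfrak f$. If the $\beta$ do not span $L_{\mathbb R}$, both sides are therefore zero. If they form a basis, write $\mathbf v=\sum c_\beta\beta$.

If some $c_\beta=0$, the other basis vectors span $W_{I,J}$ and only $\beta$ is ever flipped. The claim reduces to $[y\ge0]+[y<0]=1$. If no $c_\beta$ vanishes, then $P_{\mathfrak c_1}=P_{\mathfrak c_2}$. Also $G^\pm=0$ far out on the ray, since otherwise all nonzero terms of $\sum c_\beta\delta(\beta)=0$ would have the same sign. ∎

Let $\mathsf D=\prod_a(t_a\,\partial/\partial t_a)^2$. It commutes with all the expansions, and it turns the logarithms into combinations of fractions. For $\mathbf x$ with no zero entry put
$$H^{\bullet\pm}(\mathbf x)=\frac{(\mathsf DF^\bullet)^\pm(\mathbf x)}{\prod x_a^2},\qquad H^{\pm}(\mathbf x)=\frac{(\mathsf DF)^\pm(\mathbf x)}{\prod x_a^2}.$$

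**Corollary 2.4.** *At deep points of $\mathfrak c_2$ we have $WC^\bullet_{I,J}=H^{\bullet+}$. If $r=0$ and $k\ge3$, we also have $WC_{I,J}=H^+$ there.*

*Proof.* Exceptional products contribute nothing at deep points, in any expansion. Let $G$ have offset at most $\rho$. Flipping replaces $(\alpha,\theta_\alpha)$ by $(-\alpha,1-\theta_\alpha)$ and leaves $\mathbf w$ unchanged. Consequently
$$G^+\text{ is supported on }\delta\ge-\rho,\qquad G^-\text{ is supported on }\delta\le\rho.\tag{5}$$
By Theorem 2.2 for the flipped list, $G^+$ is quasi-polynomial on the deep points of $\mathfrak c_2$. By Lemma 2.3 and (5), this quasi-polynomial equals $P_{\mathfrak c_2}-P_{\mathfrak c_1}$ at all large heights, hence everywhere. ∎

## 3. Characters and Residues

### 3.1. The Plancherel average

Grade $\Lambda$ by $\deg s_j=j+2$. We use two standard facts [IO02, §§1, 2, 4]. The $s_j$ are algebraically independent as functions on partitions. The $f_\mu$ with $|\mu|+\ell(\mu)\le w$ form a basis of the polynomials of degree at most $w$; this is the weight filtration of [IO02]. We have $f_{(1)}=s_0$ and $f_{(2)}=s_1$.

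Put $h(\lambda)=\dim\lambda/|\lambda|!$ and
$$\langle f\rangle=e^{-q}\sum_\lambda q^{|\lambda|}h(\lambda)^2f(\lambda).$$
The character formula for Hurwitz numbers reads
$$H_g^{r\bullet}(\mathbf x)=[q^d]\Big\langle s_1^r\prod_bf_{\mathbf x_{B_b}}\Big\rangle,\tag{6}$$
where $e^{-q}$ removes the unmarked components of degree one. In particular $\langle f_\mu\rangle$ is $q^{|\mu|}$ if all parts of $\mu$ equal one, and zero otherwise. Hence
$$\deg_q\langle f\rangle\le\tfrac12\deg f.\tag{7}$$

### 3.2. Border strips

Let $S_\lambda$ and $p_m$ denote Schur functions and power sums. The map $f\mapsto\sum_\lambda h(\lambda)f(\lambda)S_\lambda$ sends $f_\mu$ to $p_\mu e^{p_1}/\prod\mu_i$. Through it we define operators on $\Lambda$:
$$Q_m=mp_m,\qquad Q_{-m}=-m^2\frac{\partial}{\partial p_m}\quad(m>0),\qquad Q_0=0.$$
Thus $Q_mf_\mu=m^2f_{\mu\cup m}$ for $m>0$. By the Murnaghan–Nakayama rule,
$$(Q_mf)(\lambda)=m\sum_\kappa(-1)^{\rm ht}\,\frac{h(\kappa)}{h(\lambda)}f(\kappa).$$
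Here $\kappa$ arises from $\lambda$ by removing (for $m>0$) or adding (for $m<0$) a border strip of size $|m|$ and height $\rm ht$. Summing over $\lambda$ gives, for all integers $m$,
$$\langle Q_mf\cdot f'\rangle=-q^m\langle f\cdot Q_{-m}f'\rangle.\tag{8}$$

For $m\geq0$, let $[u]_m$ be a formal set of boxes with contents $u+j-\frac{m+1}2$, $1\le j\le m$. Put $[u]_{-m}=-[u]_m$. A telescoping product gives
$$\Phi_m(u;\lambda+[u']_{m'})=\Phi_m(u;\lambda)\,R(u-u';m,m'),\qquad s_1([u]_m)=mu.\tag{9}$$
Changing the sign of $m$ or of $m'$ inverts $R$.

**Lemma 3.1.** *For every integer $m$,*
$$(Q_mf)(\lambda)=-\operatorname{Res}\ \Phi_m(u;\lambda)\,f(\lambda-[u]_m).$$

*Proof.* The case $m=0$ is trivial. Otherwise take $N\ge\ell(\lambda)+|m|$ and $l_i=\lambda_i-i+\frac12$. Then
$$\Phi_m(u;\lambda)=\frac{\Gamma(u+N+\frac{1+m}2)}{\Gamma(u+N+\frac{1-m}2)}\prod_{i=1}^N\frac{u-l_i-\frac m2}{u-l_i+\frac m2},\qquad h(\lambda)=\frac{\prod_{i<j}(l_i-l_j)}{\prod_i\Gamma(l_i+N+\frac12)}.$$
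The first formula follows for $m=1$ by adding boxes one at a time, and in general by telescoping. The second is the usual dimension formula.

For $m<0$, the poles of the Gamma quotient cancel against the last $|m|$ numerators. So the only possible poles are $u=l_i-\frac m2$. The residue there is $-m$ times the factor by which $h$ changes when $l_i$ is replaced by $l_i-m$. That factor is $(-1)^{\rm ht}h(\kappa)/h(\lambda)$ if the move removes or adds a border strip, and zero otherwise. The contents of the strip are centered at $l_i-\frac m2$. Summing the residues proves the lemma. ∎

### 3.3. Degrees

Give each variable $u_a$ degree one. The terms of $\log(\Phi_1/u)$ have degree at most zero, and the top degree part of $\Phi_1$ is
$$\zeta(u)=u\exp\Big(-\sum_{j\ge0}(j+1)s_ju^{-j-2}\Big).$$
Taylor's formula gives $\log\Phi_m=\dfrac{\sinh(m\partial_u/2)}{\sinh(\partial_u/2)}\log\Phi_1$ for all integers $m$. Hence
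$$\Phi_m=\zeta^m\Big(1+\sum_{p\ge1}\phi_p\Big),\tag{10}$$
where $\phi_p$ is homogeneous of degree $-p$ and is a polynomial in $m$ with coefficients in $\Lambda[[u^{-1}]]$. For $\epsilon\in\{0,\pm1\}$ we also have
$$R_{ac}^\epsilon=1-\epsilon x_ax_c\sum_{p\ge0}\Big(\frac{x_a-\epsilon x_c}2\Big)^{2p}(u_a-u_c)^{-2p-2}.\tag{11}$$
Each residue raises the degree by one. So $\deg\Omega\le\delta+|I|+|J|+3r$, which gives the bound on $\boldsymbol\nu$ stated after Theorem 1.5.

## 4. Moving Contours

In Sections 4.1 and 4.2, $n\geq0$ and $g\in\mathbb Z$ are arbitrary and blocks may be empty. For any $J\subset[n]$, any total order $\prec$ on $[n]$ and any $\mathbf x\in\mathbb Z^n$, define
$$Z_{J,\prec}(\mathbf x)=(-1)^{n-|J|}\,[q^{d-x_J}]\Big\langle\operatorname{Res}\Big(s_1(\lambda)+\sum_{j\in J}x_ju_j\Big)^r\prod_{a=1}^n\Phi_{\xi_a}(u_a;\lambda)\prod_{a<c}R_{ac}^{\epsilon_{ac}}\Big\rangle,$$
with $d$ given by (1). Let $\mathcal Z_{J,\prec}=\sum_{\mathbf x}Z_{J,\prec}(\mathbf x)t^{\mathbf x}$.

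### 4.1. Two moves

**Lemma 4.1.** *If $a\notin J$ is the first element for $\prec$, then $Z_{J,\prec}=Z_{J\cup a,\prec}$.*

*Proof.* Let $\epsilon_c$ and $\epsilon'_c$ be the exponents of $R_{ac}$ for $J$ and for $J\cup a$. Then $\epsilon'_c-\epsilon_c$ is $-1$ for $c\in J$ and $1$ otherwise. Define $\Psi\in\Lambda\otimes\Lambda$ by the following residue, in which all indices differ from $a$:
$$\Psi(\lambda,\lambda')=\operatorname{Res}\Big(s_1(\lambda')+\sum_{j\in J}x_ju_j\Big)^r\prod_c\Phi_{x_c}(u_c;\lambda)^{-\epsilon_c}\,\Phi_{x_c}(u_c;\lambda')^{\epsilon'_c}\prod_{c<c'}R_{cc'}^{\epsilon_{cc'}}.$$
By (9), the residues defining $Z_{J,\prec}$ and $Z_{J\cup a,\prec}$ are respectively
$$\operatorname{Res}\,\Phi_{x_a}(u_a;\lambda)\,\Psi(\lambda-[u_a]_{x_a},\lambda),\qquad\operatorname{Res}\,\Phi_{-x_a}(u_a;\lambda)\,\Psi(\lambda,\lambda+[u_a]_{x_a}).$$
By Lemma 3.1, these are the restrictions of $-(Q_{x_a}\otimes1)\Psi$ and $-(1\otimes Q_{-x_a})\Psi$ to the diagonal. Now apply (8). ∎

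**Lemma 4.2.** *Let $\prec'$ arise from $\prec$ by exchanging two neighbors $a,c$. Then $\mathcal Z_{J,\prec}-\mathcal Z_{J,\prec'}$ is annihilated by a power of $1-t_at_c$ or by a power of $1-t_a/t_c$.*

*Proof.* The residue has degree at most $\xi_{[n]}+n+3r$, while
$$2(d-x_J)=\xi_{[n]}-n+r+2-2g.$$
By (7), we may discard the homogeneous components of the integrand lying more than $2g-2+2n+2r$ below the top degree. This bound does not depend on $\mathbf x$. By (10) and (11), what remains is $\prod_{i=1}^n\zeta(u_i)^{\xi_i}$ times a fixed polynomial in $\mathbf x$, whose coefficients have poles of bounded order on the diagonals.

The coefficient of any monomial in the $s_j$ is now a rational function with poles only on $u_i=0$ and $u_i=u_{i'}$. Its iterated residue is an integral over concentric circles with radii ordered by $\prec$. Exchanging the circles of $a$ and $c$ changes the integral by the residue at $u_a=u_c$.

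Taking that residue involves boundedly many derivatives. So it replaces $\zeta(u_a)^{\xi_a}\zeta(u_c)^{\xi_c}$ by $\zeta(u_c)^{\xi_a+\xi_c}$, and the remaining factor is again a fixed polynomial in $\mathbf x$.

Consider a lattice line on which $\xi_a+\xi_c$ and all other $\xi_i$ are constant. There $d-x_J$ is constant too. Hence $Z_{J,\prec}-Z_{J,\prec'}$ is a polynomial on the line, of degree bounded independently of the line. The direction of the line is $\mathbf e_a+\mathbf e_c$ or $\mathbf e_a-\mathbf e_c$, and the lemma follows. ∎

### 4.2. The Laurent expansions

**Proposition 4.3.** *Suppose that no entry of $\mathbf x$ is $-1$, and that no two entries in the same block sum to zero. Then $Z_{J,\prec}(\mathbf x)$ is the coefficient of $t^{\mathbf x}$ in the expansion of $\mathsf DF^\bullet$ in which a root is flipped exactly when its later index lies in $J$.*

*Proof.* By Lemma 3.1 and (9),
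$$Z_{\emptyset,\prec}(\mathbf x)=[q^d]\Big\langle s_1^r\prod_b\big(Q_{x_{a_1}}\cdots Q_{x_{a_p}}1\big)\Big\rangle,$$
where $a_1\prec\dots\prec a_p$ are the elements of $B_b$. Move the operators with negative index to the right. The only nonzero commutators are $[Q_{-m},Q_m]=-m^3$. Moreover $Q_{-1}1=-1$, and $Q_{-m}1=0$ for $m\ge2$. By (6),
$$\mathcal Z_{\emptyset,\prec}=\mathsf DF^\bullet+E,$$
where $E$ is a finite signed sum of products in disjoint sets of variables. Each product has one or more factors $t_a^{-1}$ or $\sum_{m>0}m^3(t_c/t_a)^m$ with $b(a)=b(c)$. Its remaining factor is a series $\mathsf DF^\bullet$ for fewer points and another genus.

Put $\Pi=\prod_{a<c}(1-t_at_c)(1-t_a/t_c)$. By Lemma 2.1, $\Pi^M\mathcal Z_{\emptyset,\prec}$ is a Laurent polynomial for large $M$. Every pair $(J,\prec)$ can be reached by the moves of Lemmas 4.1 and 4.2. So, for large $M$, $\Pi^M\mathcal Z_{J,\prec}$ is the same Laurent polynomial.

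Let $U$ be a final segment for $\prec$. Every term of the integrand has total degree at most $\xi_U+r$ in the variables indexed by $U$. So the residue vanishes unless $\xi_U\ge-|U|-r$. Thus $\mathcal Z_{J,\prec}$ is supported in a translate of the pointed cone
$$C=\{\xi_U\ge0\text{ for all final segments }U\}.$$
Series with such support form a ring. For $a\prec c$, the vectors $\mathbf e_c\pm\mathbf e_a$ lie in $C$ if $c\notin J$, and in $-C$ if $c\in J$. Hence $\Pi$ is invertible in this ring, and $\mathcal Z_{J,\prec}$ is the expansion there of the rational function $\mathsf DF^\bullet+E$. The flipped roots are as stated, and the expansion of $E$ is supported on the excluded hyperplanes. ∎

### 4.3. Parity

*Proof of Theorem 1.2.* For $r=0$ the definition gives $Z_{[n],\prec}(-\mathbf x)=(-1)^nZ_{\emptyset,\prec}(\mathbf x)$. Take $\mathbf x$ far out on a ray with direction in $\mathfrak c$. By Proposition 4.3 and the second part of Lemma 2.3, the identity becomes $P_{\mathfrak c}^\bullet(-\mathbf x)=P_{\mathfrak c}^\bullet(\mathbf x)$. The difference $P^\bullet_{\mathfrak c}-P_{\mathfrak c}$ is a sum of products of connected quasi-polynomials for smaller sets of points, each meeting at least three blocks. Induction on $n$ completes the proof. ∎

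## 5. Wall Crossing: Proof of Theorem 1.5

### 5.1. The disconnected formula

Order the indices so that $K\prec J\prec I$. The later index of a root $\alpha$ then lies in $J$ exactly when $\delta(\alpha)<0$. By Proposition 4.3,
$$Z_{J,\prec}(\mathbf x)=H^{\bullet+}(\mathbf x)\prod_ax_a^2$$
whenever $\mathbf x$ is deep or has positive entries.

Substitute $\lambda^0=\lambda$ and $\lambda^b=\lambda-\sum_{c\in K\cap B_b}[u_c]_{x_c}$ in (2). For $a\in I\cup J$, equation (9) gives
$$\Phi_{\xi_a}(u_a;\lambda_a)=\Phi_{\xi_a}(u_a;\lambda)\prod_{c\in K}R_{ac}^{\epsilon_{ac}}.$$
So the residues over $I\cup J$ in $Z_{J,\prec}$ produce $(-1)^{|I|}\,\Omega\prod_{a\in I\cup J}x_a^2$.

By Lemma 3.1, the residues over $K$, with the sign $(-1)^{|K|}$, apply each $Q_{x_c}$ to the argument $\lambda^{b(c)}$ of $\Omega$. Since $x_c>0$, this adds a part $x_c$ to $\nu^{b(c)}$ and multiplies by $x_c^2$. By (6),
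$$H^{\bullet+}(\mathbf x)=\sum_{\boldsymbol\nu}\omega(\boldsymbol\nu)H^\bullet_{[d-x_J]}(\boldsymbol\nu\cup\mathbf x_K).\tag{12}$$
Together with Corollary 2.4, this proves (3).

### 5.2. The connected formula

Formula (4) follows from Corollary 2.4 and the next lemma.

**Lemma 5.1.** *Let $r=0$ and $k\ge3$. Then $H^+(\mathbf x)$ equals the right side of (4) for $\mathbf x$ as in Theorem 1.5. The same holds along $\mathfrak f$ at every height, if $\mathfrak f$ lies in the open positive orthant.*

*Proof.* Expansion respects products. So $H^{\bullet+}(\mathbf x)$ is a sum, over set partitions of $[n]$ and distributions of the degree, of products of numbers $H^+(\mathbf x_A)$. Put $\delta_A=x_{I\cap A}-x_{J\cap A}$. A nonzero factor has $\delta_A\ge0$. This follows from (5) for $|A|\ge3$ and is immediate for the logarithms, while singletons contribute zero because $x_a\neq1$.

Suppose that a part $A$ contains some but not all of $I\cup J$. Then $\delta_A$ and $\delta-\delta_A$ define resonance hyperplanes other than $W_{I,J}$. They have opposite signs on $\mathfrak f$, hence at $\mathbf x$, so the product vanishes. Thus $I\cup J$ lies in one part, and nothing is flipped in the other parts.

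For every $K'\subset K$ we obtain, with degrees adding up,
$$H^{\bullet+}(\mathbf x_{I\cup J\cup K'})=\sum_{K''\subset K'}H^+(\mathbf x_{I\cup J\cup K''})\,H^\bullet(\mathbf x_{K'\setminus K''}).$$
Separating the components that contain no point marked by $\boldsymbol\nu$ gives likewise
$$H^\bullet(\boldsymbol\nu\cup\mathbf x_{K'})=\sum_{K''\subset K'}H^\circ(\boldsymbol\nu\cup\mathbf x_{K''})\,H^\bullet(\mathbf x_{K'\setminus K''}).$$
Equation (12) holds for each $K'$ and each degree, with the same $\omega$. Induction on $|K'|$ proves the lemma. ∎

### 5.3. Two profiles

In the classical case, $H^{r\bullet}_g=H^r_g$ off the walls, and $\lambda_a=\lambda^1$ for all $a\in I\cup J$. Expand the $r$-th power in (2) using
$$s_1(\lambda^0)+\sum x_ju_j=\Big(s_1(\lambda^1)+\sum x_ju_j\Big)-s_1(\lambda^1)+s_1(\lambda^0).$$
With $\partial_J=\prod_{j\in J}\partial/\partial p_{x_j}$, Lemma 3.1 gives, for positive $\mathbf x$,
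$$\Omega=\sum_{r_1+r_2+r_3=r}(-1)^{r_2}\binom r{r_1,r_2,r_3}\,s_1(\lambda^0)^{r_3}\,\big(s_1^{r_2}\,\partial_J\,s_1^{r_1}f_{\mathbf x_I}\big)(\lambda^1).$$

Put $K_b=K\cap B_b$. We have $d-x_J=x_{K_2}$, and $f_{\mathbf x_{K_2}}$ vanishes on partitions of smaller size. So the coefficient of $q^{d-x_J}$ is a Hall inner product of symmetric functions of degree $x_{K_2}$, and only the constant terms of the factors $e^{p_1}$ contribute.

Multiplication by $s_1$ becomes the cut-and-join operator $\mathsf M$. In the signed notation of [CJM11] it satisfies
$$\mathsf M^{j}\frac{p_\mu}{\prod\mu_i}=\sum_{\mathbf y}H^{j\bullet}(\mu,-\mathbf y)\frac{p_{\mathbf y}}{\ell(\mathbf y)!},$$
where $\mathbf y$ runs over ordered tuples of positive integers. Using this three times turns (3) into
$$\begin{aligned}WC^\bullet_{I,J}=\sum_{\substack{r_1+r_2+r_3=r\\|\mathbf y|=|\mathbf z|=\delta}}&(-1)^{r_2}\binom r{r_1,r_2,r_3}\frac{\prod y_i}{\ell(\mathbf y)!}\,\frac{\prod z_i}{\ell(\mathbf z)!}\\&\cdot H^{r_1\bullet}(\mathbf x_I,-\mathbf x_J,-\mathbf y)\,H^{r_2\bullet}(\mathbf y,-\mathbf z)\,H^{r_3\bullet}(\mathbf z,\mathbf x_{K_1},-\mathbf x_{K_2}).\end{aligned}$$
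The arguments of the two outer factors lie on no wall [CJM11, Remark 6.15], so these factors are connected. This is Theorem 1.5 of [CJM11].

*Remark 5.2.* At a wall $x_a=0$, [CJM11] moves the point $a$ from one block to the other. Applying (3) with $(I,J)=(\{a\},\emptyset)$ shows that the polynomial on one side is the full sum above. Applying it with $a\in B_2$, $(I,J)=(\emptyset,\{a\})$ and $x_a<0$ shows that the polynomial on the other side is the part with $r_1=0$. Their difference is the same sum with the unstable terms $r_1=0$ omitted.

## 6. Walls: Proof of Theorem 1.4

In this section $r=0$, $k\ge3$, $I,J\ne\emptyset$ and $m=|I|+|J|$. We may assume that $\mathfrak f$ lies in the open positive orthant, since otherwise both quasi-polynomials vanish.

### 6.1. Vanishing near a wall

Expand $\prod R_{ac}^{\epsilon_{ac}}$ in (2) as a sum over graphs $T$ on $I\cup J$, with a factor $R_{ac}^{\epsilon_{ac}}-1$ for each edge. The residue factors over the components of $T$. A component with vertex set $A$ and $e$ edges gives a polynomial of degree at most $\delta_A+|A|-2e$.

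If $T$ is disconnected, some $\delta_A$ tends to $-\infty$ along $\mathfrak f$, and the term vanishes. So along $\mathfrak f$,
$$\deg\Omega\le\delta-m+2,\tag{13}$$
and only trees contribute in degree $\delta-m+2$.

*Proof of Theorem 1.4(1).* Exchanging $I$ and $J$ exchanges $H^+$ and $H^-$. By Lemma 2.3 it is therefore enough to show that $H^+=0$ along $\mathfrak f$ at heights below $\delta_0$. We use Lemma 5.1.

If $K=\emptyset$, then $d-x_J=(\delta-\delta_0)/2$ is negative, and there are no covers. If $K\ne\emptyset$, then $\Omega$ is constant by (13), so all $\nu^b$ are empty and $H^\circ=0$. ∎

For $\eta\in\mathbb Z^{I\cup J}$ with sum $m-2$, put
$$\tau(\eta)=\frac{(-1)^{|I|}}{\prod_{a\in I\cup J}x_a^2}\sum_{T\text{ tree}}\operatorname{Res}\prod_au_a^{\eta_a}\prod_{ac\in T}\frac{-\epsilon_{ac}x_ax_c}{(u_a-u_c)^2}.$$
Since $\zeta^{\xi}=u^\xi(1-\xi s_0u^{-2}+\cdots)$, we have along $\mathfrak f$
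$$\Omega=\tau(\xi)\quad\text{if }\delta=m-2,\qquad\Omega=\text{const}-\sum_{a\in I\cup J}\xi_a\,\tau(\xi-2\mathbf e_a)\,s_0(\lambda_a)\quad\text{if }\delta=m.\tag{14}$$

To evaluate $\tau$, use $(u_a-u_c)^{-2}=\sum_{w>0}w\,u_a^{w-1}u_c^{-w-1}$ for $a\prec c$. On a tree each $w$ is forced. It equals $\pm\eta_A$ plus a constant, where $A$ is one side of the edge. Hence, if $\mathbf x=\mathbf y+N\mathbf v$ and $\eta-\xi$ is fixed,
$$\tau(\eta)=\tau_\infty N^{m-3}+O(N^{m-4}),\tag{15}$$
where $\tau_\infty$ is a homogeneous function of $\mathbf v_{I\cup J}$ alone.

**Example 6.1.** Take $g=0$, four blocks of size one, $I=\{1,4\}$ and $J=\{2,3\}$, with $x_1<x_2,x_3<x_4$. At $\delta=2$ the contributing trees are paths $i,j,i',j'$ with $i\in I$, and such a path gives $-\max(x_j-x_i+1,0)$. The total is
$$-(x_2+x_3-2x_1+2)=x_1-x_4.$$
This agrees with the formula $H_0=\min_ax_a(d+1-x_a)$ of [LO08], whose jump is $(x_1-x_4)\delta/2$.

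### 6.2. Walls with $K$ empty

The roots in $W_{I,J}$ are the edges of $\Theta$ and the roots supported on $K$. They span $W_{I,J}$ exactly under the condition of Theorem 1.4(2). If they do not span it, no fraction jumps, by Theorem 2.2. This proves that the condition is necessary. We assume it from now on.

**Lemma 6.2.** *Let $K=\emptyset$. For some facet, the restriction of $WC_{I,J}$ to $\delta=\delta_0$ is nonzero, of degree at least $n-3$.*

*Proof.* By Theorem 1.2, the statement is symmetric in $I$ and $J$.

*The base case.* Let $I$ consist of two points in different blocks, and let $J$ be a third block. Put $D=2g+|J|$, $\sigma=(1\,2\cdots D)$ and $\pi=(1\,2\cdots2g{+}1)$. Then $\sigma\pi$ is a $D$-cycle. We obtain a genus $g$ cover, totally ramified over two points, with $|J|$ points over the third. Mark all these points.

The graph of this cover is a triangulation, and $\delta=D=\delta_0$. It has $2D\ge2n-4$ edges between $I$ and $J$, and their roots span $W_{I,J}$. Inserting pairs of edges at these stacks shows that $H_g$ grows at least like $N^{n-3}$ along some facet, at height $\delta_0$. Since $x_J>d$ on $\mathfrak c_1$, we have $P_{\mathfrak c_1}=0$, and the claim follows.

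*Adding a point.* Suppose the lemma holds for $(I',J)$, with facet $\mathfrak f'$, linear form $\delta'$ and jump $WC'$. Let $I=I'\cup a$ and $B=B_{b(a)}\setminus a$. Assume that $B$ is neither $I'$ nor $J$.

For $\mathbf v'\in\mathfrak f'$, the resonance hyperplanes through $(\mathbf v',0)$ are $x_a=0$, $\delta'=0$ and $\delta'\pm x_a=0$. Marking an unramified point gives
$$H_g(\mathbf x',1)=(d-x_B)H_g(\mathbf x').$$
So the three jumps met near $(\mathbf v',0)$ in the half-space $x_a>0$ add up, at $x_a=1$, to $(d-x_B)WC'$.

The hyperplane $\delta'=0$ has $K=\{a\}$ and gives no jump. On $x_a=1$, $\delta'=\delta_0-1$, the jump across $\delta'-x_a=0$ vanishes by Theorem 1.4(1), and $d=x_J$. Therefore, on this locus,
$$WC_{I,J}(\mathbf x',1)=(x_J-x_B)\,WC'(\mathbf x').$$
By the assumption on $B$, the first factor is not constant there. So the lemma holds for $(I,J)$.

*Reaching every case.* Suppose that one of the two sets, say $J$, lies in one block. As $\Theta$ is connected, $I$ avoids that block, and it meets at least two others. Start from $J$ and two points of $I$ in different blocks, and add the rest of $I$.

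Otherwise each set meets at least two blocks. Start from $i,i'\in I$ and $j\in J$ in three different blocks. Add a point of $J$ outside the block of $j$, and then the remaining points in any order. ∎

### 6.3. Walls with $K$ nonempty

Let $K$ meet at least three blocks. Apply Lemma 6.2 to the points of $K$ alone, with one block against the rest. It shows that some chamber quasi-polynomial for $K$ is nonzero. So we can choose $\mathbf y_K$ and a nonresonant $\mathbf v_K$ with $H_g(\mathbf y_K+N\mathbf v_K)\neq0$ for infinitely many $N$.

At height $m$, the number $d'=d-x_J$ is the degree of the covers counted by $H_g(\mathbf x_K)$. In (4), the function $s_0(\lambda^b)=f_{(1)}(\lambda^b)$ contributes
$$(d'-x_{K\cap B_b})\,H_g(\mathbf x_K),\qquad\text{with }B_0=\emptyset.\tag{16}$$

**Case 1: $I\cup J$ meets at least three blocks.** Consider the genus zero problem on $I\cup J$ alone. By (14), its jump at height $m-2$ is $\tau(\xi)$. By Lemma 6.2 and (15), we can choose $\mathbf v_{I\cup J}$ with $\tau_\infty\ne0$. After multiplying $\mathbf v_{I\cup J}$ by a large integer, the vector $\mathbf v=(\mathbf v_{I\cup J},\mathbf v_K)$ lies in an open facet. Along this ray, at height $m$, equations (14)–(16) give
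$$WC_{I,J}=-H_g(\mathbf x_K)\Big(\tau_\infty N^{m-1}\sum_{a\in I\cup J}v_a\big(\tfrac12v_K-v_{K\cap B_{b(a)}}\big)+O(N^{m-2})\Big).$$
Each number $\frac12v_K-v_{K\cap B_b}$ is nonnegative because covers exist, and nonzero because $\mathbf v_K$ is nonresonant. So the jump is nonzero at height $m$.

**Case 2: $I\cup J$ meets two blocks.** As $\Theta$ is connected, we may assume $I\subset B_1$ and $J\subset B_2$. We show that along $\mathfrak f$, at height $m$,
$$WC_{I,J}=(-1)^{m-1}(m-1)!\;x_{K\setminus(B_1\cup B_2)}\,H_g(\mathbf x_K).\tag{17}$$

For $e\ne0$ put $\mathcal E_e=Q_e/e$. For $\varphi$ holomorphic near infinity, let $\mathcal E_e[\varphi]$ be obtained by inserting $\varphi(u)$ in the residue of Lemma 3.1. If $e,e',e+e'\neq0$, then
$$\big[\mathcal E_e[\varphi],\mathcal E_{e'}\big]=\mathcal E_{e+e'}\big[\varphi(u+\tfrac{e'}2)-\varphi(u-\tfrac{e'}2)\big].\tag{18}$$
This is a version of the commutation relation of [OP06]. To prove it, evaluate at a partition and exchange two large circles. The factor $R(u-u';e,e')^{-1}$ has residues $\pm ee'/(e+e')$ at $u'=u\pm\frac{e+e'}2$. At these points $\Phi_e(u)\Phi_{e'}(u')=\Phi_{e+e'}(u\pm\frac{e'}2)$, and the two sets of boxes join. This gives (18).

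Put $\theta=\lambda_i-\lambda_j=\sum_{b\ge3}(\lambda^0-\lambda^b)$, and let $\mathsf T_\theta$ translate the argument of a function by $\theta$. By Lemma 3.1,
$$\Omega=\frac1{\prod_{a\in I\cup J}x_a}\Big(\prod_{j\in J}\mathcal E_{-x_j}\ \mathsf T_\theta\prod_{i\in I}\mathcal E_{x_i}\,1\Big)(\lambda^1-\theta).$$
Along $\mathfrak f$, the $\mathcal E_{-x_j}$ commute with the $\mathcal E_{x_i}$ and annihilate $1$. So $\Omega$ vanishes at $\theta=0$. By (13), $\Omega=c\,s_0(\theta)$, where the constant $c$ is obtained by replacing $\mathsf T_\theta$ with $\partial=\partial/\partial s_0$.

By (9), $[\partial,\mathcal E_e]=\mathcal E_e[\log R(u;e,1)]$, and $\log R(u;e,1)=-eu^{-2}+\cdots$. Commute all the operators past $\partial$ using (18). Every $\mathcal E_{-x_j}$ must enter the nested commutator. If some $\mathcal E_{x_i}$ does not, the commutator has negative index and $\varphi=O(u^{-2})$, so it annihilates $1$. The remaining term is $(-1)^{|J|}\mathcal E_m[\varphi]1$, with
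$$\varphi=\Big(\prod_a\xi_a\Big)(-1)^m\,m!\,u^{-m-1}+\cdots.$$
Hence $c=(-1)^{m-1}(m-1)!$, and (16) gives (17). Its right side is nonzero on our ray, since $K$ meets a third block. This completes the proof of Theorem 1.4. ∎

**Example 6.3.** Take $g=0$ and five blocks of size one. Unlike for four points, the hyperplane $x_1=x_2$ is a wall. Consider a facet in the positive orthant on which $x_3,x_4,x_5$ satisfy the strict triangle inequalities, so that $H_0(x_3,x_4,x_5)=1$ whenever its degree is an integer.

Every basis of roots is connected when $n=5$, and generates the lattice of vectors with even sum. So the jump is a polynomial on the points with $d\in\mathbb Z$. It is even, has degree at most four, and vanishes at $\delta=0,\pm1$. By (17) it equals $-(x_3+x_4+x_5)$ at $\delta=2$. Therefore
$$WC_{\{1\},\{2\}}=-\frac{\delta^3-\delta}{6}\,(x_3+x_4+x_5),\qquad\delta=x_1-x_2.$$
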